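\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\rest}{\mathrm{rest}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Bourgain's condition and sticky Kakeya: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nadjimzadah proved that the classical sticky Kakeya conjecture in $\R^n$ implies its curved analogue for every H\"ormander-type phase function in $\R^n$ that satisfies Bourgain's condition. We give a shorter proof, with no straightening diffeomorphisms and no inductive hypothesis. We arrange the curves in a tree and delete the times at which a node is crowded by its siblings. A union bound shows that little is deleted, and what remains has small multiplicity.

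The estimate for lines is used with a single exponent. As a result, the same argument transfers partial results for sticky families of lines to curves, with an arbitrarily small loss.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$, put $m=n-1$, and let $M\subset\R^n$ and $\Sigma\subset\R^m$ be open balls. A \emph{H\"ormander-type phase function}, or simply a \emph{phase function}, is a smooth $\phi:M\times\Sigma\to\R$ such that at every point $(\x,\xi)$:
\begin{enumerate}
\item[(H1)] $\nabla_\x\nabla_\xi\phi$ has rank $m$;
\item[(H2)] $(G\cdot\nabla_\x)\nabla_\xi^2\phi$ is invertible, where $G=\bigwedge_{j=1}^m\partial_{\xi_j}\nabla_\x\phi$ is viewed as a vector in $\R^n$.
\end{enumerate}
The model is $\phi_\rest(\x,\xi)=x\cdot\xi+\frac12t|\xi|^2$, with $\x=(x,t)\in\R^m\times\R$. H\"ormander \cite{Hor} asked whether the oscillatory integral operators built from such phases obey the bounds that the restriction conjecture predicts for $\phi_\rest$. Bourgain \cite{Bou} showed that for $n=3$ they typically do not. Guo, Wang and Zhang \cite{GWZ} proved that the following condition is necessary in every dimension, and conjectured that it is sufficient.

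\begin{definition}[Bourgain's condition]
A phase function satisfies \emph{Bourgain's condition} if, for some scalar function $\lambda(\x,\xi)$,
\begin{equation}\label{eq:B}
(G\cdot\nabla_\x)^2\nabla_\xi^2\phi=\lambda\,(G\cdot\nabla_\x)\nabla_\xi^2\phi .
\end{equation}
By (H2), such a $\lambda$ is smooth.
\end{definition}

Their conjecture would imply that the associated Kakeya sets of curves have full dimension. This paper concerns the sticky case of that consequence.

\subsection{Sticky Kakeya sets of curves}

We use the setup of \cite{Nad}. The \emph{$\phi$-curve} with parameter $z=(\xi,v)$ is
\[
\ell_z=\{\x\in M:\nabla_\xi\phi(\x,\xi)=v\},
\]
and $\xi$ is its \emph{direction}. Parameters carry the norm $|z|=|\xi|+|v|$. Fix closed balls $M_0\subset M$ and $\Sigma_0\subset\Sigma$, and let $\V_0=\nabla_\xi\phi(M_0,\Sigma_0)$. For $\phi_\rest$ we centre these balls at the origin. Its curves are the lines
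\[
\{(\pi_sz,s):s\in\R\},\qquad \pi_s(\xi,v):=v-s\xi .
\]

\begin{definition}[Sticky $\phi$-Kakeya set]\label{def:set}
Let $E\subset M_0$ be compact. Suppose that $L$ is a set of parameters in which every direction of $\Sigma_0$ occurs, and that for each $z\in L$ the curve $\ell_z$ meets the interior of $M_0$ and $\ell_z\cap M_0\subset E$.\footnote{The requirement that the curves meet the interior is left implicit in \cite{Nad}. It is needed, since otherwise one could use lines tangent to $\partial M_0$.} We call $E$ a \emph{sticky $\phi$-Kakeya set} if $L$ can be chosen with packing dimension $m$. We call it \emph{$\eta$-close to sticky} if $L$ can be chosen with packing dimension at most $m+\eta$.
\end{definition}

Here is the discretized form of the problem. For $z\in\Sigma_0\times\V_0$, the \emph{$\delta$-tube} $T_z^\delta$ is the $\delta$-neighbourhood of $\ell_z$ in $M$. A \emph{shading} assigns to a tube $T$ a measurable set $Y(T)\subset T\cap M_0$. A $\rho$-tube $T_{z'}^\rho$ \emph{covers} $T_z^\delta$ when $|z-z'|\leq c_{\mathrm{cover}}\rho$, where $c_{\mathrm{cover}}\in(0,1]$ is a fixed constant. Two $\rho$-tubes are \emph{essentially parallel} when their directions differ by at most $\rho$.

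\begin{definition}[Assertion $\SK(\phi,\sigma,\eta)$]\label{def:SK}
This is the statement that the following holds for all sufficiently small $\delta$. Let $\T$ be a family of $\delta$-tubes with a shading $Y$, and suppose that
\begin{enumerate}
\item[(a)] the parameters of the tubes are $\delta$-separated;
\item[(b)] for every $\rho\in[\delta,1]$, some family of $\rho$-tubes covers $\T$ and has at most $\delta^{-\eta}$ members essentially parallel to any one $\rho$-tube;
\item[(c)] $\sum_{T\in\T}|Y(T)|\geq\delta^\eta$.
\end{enumerate}
Then $|\bigcup_{T\in\T}Y(T)|\geq\delta^\sigma$.
\end{definition}

This is the assertion $\SK(\phi,\sigma,\eta,\delta_0)$ of \cite{Nad}, with the threshold $\delta_0$ suppressed. It remains true when $\eta$ is decreased.

\begin{conjecture}[Discretized sticky Kakeya conjecture for $\phi$]\label{conj}
For each $\sigma>0$ there is $\eta>0$ such that $\SK(\phi,\sigma,\eta)$ holds.
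\end{conjecture}

The case $\phi=\phi_\rest$ is the classical sticky Kakeya conjecture. We quote the following theorem only to obtain the unconditional statements in $\R^3$.

\begin{theorem}[Wang--Zahl \cite{WZ}]\label{thm:WZ}
Conjecture \ref{conj} holds for $\phi_\rest$ when $n=3$.\footnote{In \cite{WZ} this is the statement $\sigma_3=0$. There the tubes and the metric differ from ours by constant factors, and shadings are unions of grid cubes. The one place where we apply the estimate is Lemma \ref{lem:crowded}, whose proof is unchanged if each shading is replaced by the union of the cubes that meet it.}
\end{theorem}

\subsection{The reduction to lines}

We prove the main theorem of \cite{Nad} in the following form.

\begin{theorem}[From lines to curves]\label{thm:main}
Let $\phi$ be a phase function in $\R^n$ that satisfies Bourgain's condition.
\begin{enumerate}
\item[(i)] Suppose that $\SK(\phi_\rest,\sigma,\eta)$ holds in $\R^n$ for some $\sigma,\eta>0$. Then for every $\eps>0$ there is $\eta'>0$ such that $\SK(\phi,\sigma+\eps,\eta')$ holds. In particular, Conjecture \ref{conj} for $\phi_\rest$ implies Conjecture \ref{conj} for $\phi$.
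\item[(ii)] If $n=3$, then Conjecture \ref{conj} holds for $\phi$.
\item[(iii)] If Conjecture \ref{conj} holds for $\phi_\rest$ in $\R^n$, and in particular if $n=3$, then every sticky $\phi$-Kakeya set has Hausdorff dimension $n$.
\end{enumerate}
\end{theorem}

The first assertion in (i), for a fixed $\sigma$, goes beyond \cite{Nad}. It says that any partial result for lines of the form in Definition \ref{def:SK} holds for curves too.

The proof is a count. We organize the parameters into a tree whose levels have scales $\rho_0,\rho_0^2,\rho_0^4,\dots,\delta$. By Taylor's formula, the children of one node can meet only where certain straight lines meet. The estimate for lines then shows that a child is rarely crowded by its siblings. After the crowded times are deleted, the curves through a given point form a subtree with little branching, so there are few of them.

\subsection{Relation to earlier work}

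The only earlier proof we know of is Nadjimzadah's. It derives a normal form $\nabla_\xi^2\phi=A+cB$, by an argument credited there to Tao. From this it builds diffeomorphisms that straighten the $\delta$-tubes inside a $\delta^{1/2}$-tube. It then runs an induction on scales for an auxiliary assertion, refining the tubes and shadings several times in each step. The loss in the estimate for lines at one step must be small compared with the parameter $\eta$ of the next, which forces a hierarchy of constants.

We keep three ingredients of that proof: the identity $A+cB$, which we need only along one curve, the linear change of parameters that it suggests, and the squaring of scales. We do not change coordinates in $\R^n$ or transport the given shadings. The crowded times depend only on the curves, and they are bounded at each scale separately with the same $\sigma$ and $\eta$. A union bound therefore replaces the induction, its refinements and its hierarchy.

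Linearizing a nonlinear projection on a sequence of scales is a known technique in fractal geometry, usually phrased with entropy; see Hochman--Shmerkin \cite{HS}, Keleti--Shmerkin \cite{KS} and Shmerkin \cite{Shm}. Our argument is a counting version of it, for the maps that send a curve to its position at time $t$. Factoring multiplicity across scales is familiar from the work on sticky sets in \cite{KLT,WZ}. The passage to Hausdorff dimension follows \cite[Section 2.3]{WZ}.

The later papers \cite{GGNSZ,NadLift} relate curves to lines in other ways: the first determines when a family of curves can be straightened exactly, and the second lifts curves to lines in higher dimensions. For bounds on straight sticky sets with $n\geq4$, see \cite{RC,Kul}. OpenAI has announced a proof of the local smoothing conjecture, which implies the classical Kakeya conjecture in all dimensions; see the exposition \cite{Wan}. None of these results is used here.

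\subsection{Organization of the article}
\begin{itemize}
\item Section \ref{sec:prelim} contains the Taylor expansion and a scale-free form of (b).
\item Section \ref{sec:main} proves Theorem \ref{thm:main}(i).
\item Section \ref{sec:dim} deduces parts (ii) and (iii).
\item Appendix \ref{app}, which is not needed for Theorem \ref{thm:main}, gives a short proof of the geometric characterization of Bourgain's condition from \cite{Nad}.
\end{itemize}

\section{Linearization and sticky sets of parameters}\label{sec:prelim}

Constants implied by $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\phi$, on the fixed balls and on the exponents $\sigma,\eta,\eps$. They never depend on a scale or on a family of tubes. We write $\#S$ for the cardinality of $S$.

\subsection{Bourgain's condition along one curve}

Take a point $(\x_*,\xi_*)\in M_0\times\Sigma_0$. By (H1), we can order the coordinates $\x=(x,t)$ so that $\nabla_x\nabla_\xi\phi$ is invertible there. By the implicit function theorem, the nearby curves are given near $\x_*$ by smooth graphs
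\[
\gamma_z(t)=(X(z,t),t),\qquad z\in Z,\quad t\in I,
\]
where $Z$ is a closed ball around $(\xi_*,\nabla_\xi\phi(\x_*,\xi_*))$ and $I$ is a compact interval. Hence there are neighbourhoods $U$ of $\x_*$ and $W$ of $\xi_*$, and a constant $C_0$, such that for small $\delta$ and $z=(\xi,v)$ with $\xi\in W$,
\begin{equation}\label{eq:chart}
(x,t)\in T_z^\delta\cap U\quad\Longrightarrow\quad z\in Z,\quad t\in I,\quad |x-X(z,t)|\leq C_0\delta .
\end{equation}
We take $C_0$ larger than the Lipschitz constant of $X$, and call these data a \emph{chart}. Finitely many of the sets $U\times W$ cover $M_0\times\Sigma_0$.

\begin{lemma}[Linearization]\label{lem:lin}
Suppose that $\phi$ satisfies Bourgain's condition. Fix a chart and $u=(\xi_u,v_u)\in Z$. There are a smooth function $c:I\to\R$ and a linear map $\Phi(\xi,v)=(B\xi,\,v-A\xi)$, with
\[
|c|,\ \|A\|,\ \|B\|,\ \|B^{-1}\|\lesssim1,\qquad c'\sim1,
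\]
such that for all $z\in Z$ and $t\in I$,
\begin{equation}\label{eq:lin}
\pi_{c(t)}\Phi(z-u)=\nabla_\xi\phi(\gamma_z(t),\xi_u)-v_u+O(|z-u|^2).
\end{equation}
The constants are uniform in $u$.
\end{lemma}

\begin{proof}
Let $H(t)=\nabla_\xi^2\phi(\gamma_u(t),\xi_u)$. Both $\gamma_u'(t)$ and $G(\gamma_u(t),\xi_u)$ span the orthogonal complement of the vectors $\partial_{\xi_j}\nabla_\x\phi$. So $\gamma_u'=aG$ for a smooth nonvanishing function $a(t)$. By (H2) the matrix $H'$ is invertible, and by \eqref{eq:B},
\[
H''=gH',\qquad g:=a'/a+a\lambda .
\]
Fix $t_*\in I$. Integrating twice gives $H(t)=A+c(t)B$, where
\[
A=H(t_*),\qquad B=H'(t_*),\qquad c(t_*)=0,\qquad c'(t)=\exp\int_{t_*}^tg .
\]
The stated bounds follow from the compactness of $Z\times I$.

For $z=(\xi,v)$, expand $v=\nabla_\xi\phi(\gamma_z(t),\xi)$ in the last variable around $\xi_u$. Since $|\gamma_z(t)-\gamma_u(t)|\lesssim|z-u|$, we obtain
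\[
v=\nabla_\xi\phi(\gamma_z(t),\xi_u)+H(t)(\xi-\xi_u)+O(|z-u|^2).
\]
This is \eqref{eq:lin}, because $\pi_{c(t)}\Phi(z-u)=v-v_u-H(t)(\xi-\xi_u)$.
\end{proof}

\subsection{A scale-free form of stickiness}

\begin{definition}[$K$-sticky]
A finite set $P\subset\R^m\times\R^m$ is \emph{$K$-sticky} if, for every $\rho>0$, each $\rho$-separated subset of $P$ whose directions lie in a ball of radius $\rho$ has at most $K$ elements.
\end{definition}

Subsets, translates and dilates of a $K$-sticky set are $K$-sticky. For a $\delta$-separated subset of $\Sigma_0\times\V_0$ it is enough, up to a constant factor in $K$, to check the range $\delta\leq\rho\leq1$.

\begin{lemma}[Properties of sticky sets]\label{lem:sticky}\leavevmode
\begin{enumerate}
\item[(i)] If $P$ is $K$-sticky and $R\geq\rho$, then a $\rho$-separated subset of $P$ with directions in a ball of radius $R$ has $\lesssim K(R/\rho)^m$ elements.
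\item[(ii)] If $P$ is $K$-sticky and $\Phi$ is as in Lemma \ref{lem:lin}, then $\Phi(P)$ is $O(K)$-sticky.
\item[(iii)] Let $P\subset\Sigma_0\times\V_0$ be $\delta$-separated. If its $\delta$-tubes satisfy \textup{(b)}, then $P$ is $O(\delta^{-\eta})$-sticky. Conversely, if $P$ is $K$-sticky, then they satisfy \textup{(b)} with $O(K)$ in place of $\delta^{-\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), cover the ball by $O((R/\rho)^m)$ balls of radius $\rho$. Part (ii) follows from (i), since $\Phi$ is bi-Lipschitz and acts on directions by the bi-Lipschitz map $B$.

For (iii), take a $\rho$-separated subset of $P$ with directions in a ball of radius $\rho$, and the $\rho$-tubes given by (b). Each of these tubes covers $O(1)$ members of the subset. The tubes that cover any member have directions in a ball of radius $2\rho$, so there are $O(\delta^{-\eta})$ of them. For the converse, use the $\rho$-tubes indexed by a maximal $c_{\mathrm{cover}}\rho$-separated subset of $P$, and apply (i).
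\end{proof}

\section{Proof of Theorem \ref{thm:main}\textup{(i)}}\label{sec:main}

Assume $\SK(\phi_\rest,\sigma,\eta)$ and fix $\eps>0$. After decreasing $\eta$, we may suppose that $\eta\leq\eps/4$. The estimate for lines enters only through the next lemma.

\begin{lemma}[Crowding is rare]\label{lem:crowded}
Fix a chart, let $\rho$ be sufficiently small, and let $u\in Z$. Let $S\subset Z$ be a $\rho^2$-separated, $\rho^{-\eta/2}$-sticky set that lies within distance $\rho$ of $u$. Say that $w\in S$ is \emph{crowded} at time $t\in I$ if
\[
\#\{w'\in S:|X(w',t)-X(w,t)|\leq6C_0\rho^2\}>\rho^{-\sigma-\eta},
\]
and let $J(w)$ be the closed set of such times. Then
\[
\sum_{w\in S}|J(w)|\lesssim\rho^{\eta-m}.
\]
\end{lemma}

\begin{proof}
Take $c$ and $\Phi$ from Lemma \ref{lem:lin}. Multiplying $c$ by a small constant and dividing $B$ by the same constant, we can make $|c|$ as small as we wish. For a small constant $b>0$, put
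\[
p_w=b\rho^{-1}\Phi(w-u),\qquad w\in S.
\]
These parameters are $r$-separated for some $r\sim\rho$, and by Lemma \ref{lem:sticky}(ii) they form an $O(\rho^{-\eta/2})$-sticky set. Shade the straight $r$-tube with parameter $p_w$ by
\[
Y_w=\{(y,c(t)):t\in J(w),\ |y-\pi_{c(t)}p_w|<r\},\qquad\text{so that }|Y_w|\sim\rho^m|J(w)|.
\]
Since $|c|$, $b$ and $\rho$ are small, the parameters and shadings lie in the domains fixed for $\phi_\rest$. By Lemma \ref{lem:sticky}(iii), these straight tubes satisfy (a) and (b) at scale $r$.

Subtracting \eqref{eq:lin} for $w$ from \eqref{eq:lin} for $w'$ shows that
\[
|X(w',t)-X(w,t)|\leq6C_0\rho^2\quad\Longrightarrow\quad|\pi_{c(t)}p_{w'}-\pi_{c(t)}p_w|\lesssim\rho .
\]
So each point of $\bigcup_wY_w$ lies in more than $\rho^{-\sigma-\eta}$ of the straight $O(\rho)$-tubes with parameters $p_{w'}$, $w'\in S$. By Lemma \ref{lem:sticky}(i), the volumes of these tubes sum to $\lesssim\rho^m\,\#S\lesssim\rho^{-\eta/2}$. Therefore
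\[
\Big|\bigcup_{w\in S}Y_w\Big|\lesssim\rho^{\sigma+\eta/2},
\]
which is less than $r^\sigma$ for small $\rho$. By $\SK(\phi_\rest,\sigma,\eta)$, condition (c) must fail. That is, $\sum_w|Y_w|<r^\eta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
Choose an integer $N\geq1$ with $\kappa:=2^{-N}\leq\eps/(8m)$, and put $\eta'=\kappa\eta/4$. For small $\delta$, define
\[
\rho_0=\delta^\kappa,\qquad\rho_{j+1}=\rho_j^2,\qquad\text{so that }\rho_N=\delta .
\]
Let $(\T,Y)$ satisfy (a), (b) and (c) with $\eta'$ in place of $\eta$. For a chart, keep the tubes that have direction in $W$ and meet $U$, and intersect their shadings with $U$. One of our finitely many charts retains a fixed fraction of the sum in (c). Let $L\subset Z$ be the set of parameters that it keeps, and write $Y(z)$ for the restricted shadings. Then $L$ is $\delta$-separated, and by Lemma \ref{lem:sticky}(iii) it is $K$-sticky, where
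\begin{equation}\label{eq:start}
K\sim\delta^{-\eta'}=\rho_0^{-\eta/4}\qquad\text{and}\qquad\sum_{z\in L}|Y(z)|\gtrsim\rho_0^{\eta/4}.
\end{equation}

\medskip
\noindent\textbf{Step 1: The tree.}
Let $L_N=L$. For $j=N-1,\dots,0$, let $L_j$ be a maximal $\rho_j$-separated subset of $L_{j+1}$, and give each member of $L_{j+1}$ a \emph{parent} in $L_j$ within distance $\rho_j$. Each $z\in L$ then has ancestors $z_j\in L_j$, with $z_N=z$ and
\begin{equation}\label{eq:anc}
|z-z_j|\leq\rho_j+\dots+\rho_{N-1}\leq2\rho_j .
\end{equation}
By Lemma \ref{lem:sticky}(i),
\begin{equation}\label{eq:count}
\#L_j\lesssim K\rho_j^{-m},\qquad\#\{z\in L:z_j=w\}\lesssim K(\rho_j/\delta)^m\quad(w\in L_j).
\end{equation}

\medskip
\noindent\textbf{Step 2: Deleting the crowded times.}
Let $0\leq j<N$. Since $K\leq\rho_j^{-\eta/2}$, Lemma \ref{lem:crowded} applies with $\rho=\rho_j$ to the set of children of each $u\in L_j$. For $w\in L_{j+1}$, let $J_j(w)$ be the set of times at which $w$ is crowded among the children of its parent. Define
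\[
Y'(z)=\{(x,t)\in Y(z):t\notin J_j(z_{j+1})\text{ for all }0\leq j<N\}.
\]
By \eqref{eq:chart}, each $t$-slice of $Y(z)$ has measure $\lesssim\delta^m$. So \eqref{eq:count} and Lemma \ref{lem:crowded} give
\begin{align*}
\sum_{z\in L}|Y(z)\setminus Y'(z)|
&\lesssim\delta^m\sum_{j<N}K\Big(\frac{\rho_j^2}{\delta}\Big)^m\sum_{w\in L_{j+1}}|J_j(w)|\\
&\lesssim\sum_{j<N}K\rho_j^{2m}\cdot K\rho_j^{-m}\cdot\rho_j^{\eta-m}
=K^2\sum_{j<N}\rho_j^\eta\lesssim\rho_0^{\eta/2}.
\end{align*}
Comparing with \eqref{eq:start}, we find for small $\delta$ that
\begin{equation}\label{eq:mass}
\sum_{z\in L}|Y'(z)|\gtrsim\rho_0^{\eta/4}=\delta^{\eta'}.
\end{equation}

\medskip
\noindent\textbf{Step 3: Counting the curves through a point.}
Fix $(x,t)$, and let $D_j=\{z_j:(x,t)\in Y'(z)\}\subset L_j$. By \eqref{eq:chart} and \eqref{eq:anc}, every $w\in D_{j+1}$ satisfies
\[
|x-X(w,t)|\leq C_0\delta+2C_0\rho_{j+1}\leq3C_0\rho_j^2 .
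\]
Thus the members of $D_{j+1}$ are within $6C_0\rho_j^2$ of one another at time $t$. None of them is crowded at that time, so at most $\rho_j^{-\sigma-\eta}$ of them share a parent. Their parents lie in $D_j$, and hence
\[
\#D_{j+1}\leq\rho_j^{-\sigma-\eta}\,\#D_j .
\]
We have $\#D_0\leq\#L_0\lesssim\rho_0^{-2m}$ and $\rho_0\rho_1\cdots\rho_{N-1}=\delta/\rho_0\geq\delta$. It follows that $(x,t)$ lies in
\[
\#D_N\lesssim\delta^{-2m\kappa-\sigma-\eta}
\]
of the sets $Y'(z)$. Together with \eqref{eq:mass}, this gives
\[
\Big|\bigcup_{T\in\T}Y(T)\Big|\gtrsim\delta^{\sigma+\eta+2m\kappa+\eta'}\geq\delta^{\sigma+3\eps/4}.
\]
For small $\delta$ the left side is therefore at least $\delta^{\sigma+\eps}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}\textup{(ii)} and \textup{(iii)}}\label{sec:dim}

Part (ii) follows from part (i) and Theorem \ref{thm:WZ}. Part (iii) follows from part (i) and the next proposition, on letting $\sigma\to0$. The proposition adapts \cite[Section 2.3]{WZ} to curves. Its proof is only sketched in \cite{Nad}, so we give the details.

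\begin{proposition}[From tubes to dimension]
If $\SK(\phi,\sigma,\eta)$ holds and $E$ is $\eta/4$-close to sticky, then $\dim_{\mathrm H}E\geq n-\sigma$.
\end{proposition}

\begin{proof}
Let $L$ be as in Definition \ref{def:set}, and discard the parameters with direction outside $\Sigma_0$. Then $L\subset\Sigma_0\times\V_0$. We measure sets of directions by Lebesgue outer measure, and allow constants to depend on $L$.

\medskip
\noindent\textbf{Step 1: Pruning.}
Packing dimension equals modified upper box dimension \cite[Chapter 3]{Fal}. So $L$ is a countable union of sets of upper box dimension less than $m+\eta/3$. By countable subadditivity, we can replace $L$ by a subset such that:
\begin{itemize}
\item its directions have positive measure;
\item it meets $O(\rho^{-m-\eta/3})$ dyadic cubes of each side length $\rho\leq1$;
\item each of its curves has length $\gtrsim1$ inside a fixed closed ball $M_1$ in the interior of $M_0$.
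\end{itemize}
Call a dyadic cube $Q\subset\R^m$ of side $\rho\leq1$ \emph{heavy} if $L$ meets more than $\Lambda\rho^{-\eta/2}$ dyadic $\rho$-cubes in $Q\times\R^m$. The heavy cubes of all sizes have total measure $\lesssim\Lambda^{-1}\sum_\rho\rho^{\eta/6}\lesssim\Lambda^{-1}$. Fix $\Lambda$ large and delete the parameters whose direction lies in a heavy cube. The remaining directions have positive measure, and now every $\delta$-separated subset of $L$ is $O(\delta^{-\eta/2})$-sticky.

\medskip
\noindent\textbf{Step 2: Choosing a scale.}
Suppose that $\dim_{\mathrm H}E<\alpha<n-\sigma$. For any $k_0$ we have $E\subset\bigcup_{k\geq k_0}E_k$, where $E_k$ is a union of at most $2^{k\alpha}$ balls of radius $2^{-k}$. Since $\sum k^{-2}<\infty$, each curve has length $\gtrsim k^{-2}$ inside $E_k\cap M_1$ for some $k\geq k_0$. For the same reason, there is one $k\geq k_0$ for which the directions of such curves have measure $\gtrsim k^{-2}$.

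Put $\delta=2^{-k}$, and select $\gtrsim k^{-2}\delta^{-m}$ of these curves with $\delta$-separated directions. Shade the $\delta$-tube around each selected curve $\ell$ by the $\delta$-neighbourhood of $\ell\cap E_k\cap M_1$. This set has volume $\gtrsim k^{-2}\delta^m$, because $\ell\cap M_1$ has length $O(\delta)$ in any $\delta$-ball. If $k_0$ is large, the shadings lie in $M_0$ and (a), (b), (c) hold; for (b) we use Step 1 and Lemma \ref{lem:sticky}(iii). All the shadings lie within $\delta$ of $E_k$, so $\delta^\sigma\lesssim\delta^{n-\alpha}$. This is false for large $k_0$.
\end{proof}

\appendix
\section{The geometric characterization of Bourgain's condition}\label{app}

The proof in \cite{Nad} passes through the following characterization. We did not need it, but it too has a short proof. As in \cite{Nad}, the statement is local, so $M$, $\Sigma$ and the set of parameters may be shrunk.

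\begin{proposition}[Nadjimzadah]
A phase function satisfies Bourgain's condition if and only if the following holds. For each parameter $u$ there are local diffeomorphisms $F:M\to\R^n$ and $(\xi,v)\mapsto(\Xi(\xi),V(\xi,v))$, depending smoothly on $u$, such that for $z=(\xi,v)$ the set $F(\ell_z)$ lies within $O(|z-u|^2)$ of the line with parameter $(\Xi(\xi),V(\xi,v))$.
\end{proposition}

\begin{proof}
Assume Bourgain's condition and work in a chart. With the notation of Lemma \ref{lem:lin}, take
\[
F(x,t)=\big(\nabla_\xi\phi(x,t,\xi_u)-v_u,\ c(t)\big),\qquad(\Xi,V)=\Phi(z-u).
\]
Both maps have block triangular Jacobians with invertible diagonal blocks. The formulas for $A$, $B$ and $c$ are smooth in $u$, and the required approximation is \eqref{eq:lin}.

Conversely, fix $u$ and $\x\in\ell_u$, and write $F(\x)=(y(\x),s(\x))$. For $\xi$ near $\xi_u$, the curve with parameter $(\xi,\nabla_\xi\phi(\x,\xi))$ passes through $\x$. Hence
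\[
y(\x)=V\big(\xi,\nabla_\xi\phi(\x,\xi)\big)-s(\x)\,\Xi(\xi)+O(|\xi-\xi_u|^2).
\]
Differentiating in $\xi$ at $\xi_u$ gives
\[
\nabla_\xi^2\phi(\x,\xi_u)=\nabla_vV(u)^{-1}\big(s(\x)\nabla\Xi(\xi_u)-\nabla_\xi V(u)\big),\qquad\x\in\ell_u .
\]
Since $G(\cdot,\xi_u)$ is tangent to $\ell_u$, both $(G\cdot\nabla_\x)\nabla_\xi^2\phi$ and $(G\cdot\nabla_\x)^2\nabla_\xi^2\phi$ are multiples of $\nabla_vV(u)^{-1}\nabla\Xi(\xi_u)$ along $\ell_u$. The first is nonzero by (H2), and \eqref{eq:B} follows.
\end{proof}

\begin{thebibliography}{GGNSZ26}

\bibitem[Bou91]{Bou} J. Bourgain, \emph{$L^p$-estimates for oscillatory integrals in several variables}, Geom. Funct. Anal. \textbf{1} (1991), 321--374.

\bibitem[Fal03]{Fal} K. Falconer, \emph{Fractal geometry: mathematical foundations and applications}, 2nd ed., Wiley, 2003.

\bibitem[GGNSZ26]{GGNSZ} S. Guo, L. Guth, A. Nadjimzadah, M. Shen and R. Zhang, \emph{Curved Kakeya problems and the projective geometry of paths}, with an appendix by T. Tao, arXiv:2607.27629.

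\bibitem[GWZ24]{GWZ} S. Guo, H. Wang and R. Zhang, \emph{A dichotomy for H\"ormander-type oscillatory integral operators}, Invent. Math. \textbf{238} (2024), 503--584.

\bibitem[H\"or73]{Hor} L. H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat. \textbf{11} (1973), 1--11.

\bibitem[HS12]{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. \textbf{175} (2012), 1001--1059.

\bibitem[K{\L}T00]{KLT} N. H. Katz, I. {\L}aba and T. Tao, \emph{An improved bound on the Minkowski dimension of Besicovitch sets in $\R^3$}, Ann. of Math. \textbf{152} (2000), 383--446.

\bibitem[KS19]{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. \textbf{29} (2019), 1886--1948.

\bibitem[Kul26]{Kul} N. Kulkarni, \emph{A Kakeya estimate for sticky sets using a planebrush}, arXiv:2611.41538.

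\bibitem[Nad25]{Nad} A. Nadjimzadah, \emph{Bourgain's condition, sticky Kakeya, and new examples}, arXiv:2511.10918.

\bibitem[Nad26]{NadLift} A. Nadjimzadah, \emph{Lifting curved Kakeya sets to linear Kakeya sets}, arXiv:2609.06299.

\bibitem[RC26]{RC} M. Rai Choudhuri, \emph{An improved bound on the Hausdorff dimension of sticky Kakeya sets in $\R^4$}, Rev. Mat. Iberoam. \textbf{42} (2026), 1227--1256.

\bibitem[Shm20]{Shm} P. Shmerkin, \emph{A nonlinear version of Bourgain's projection theorem}, arXiv:2003.01636.

\bibitem[Wan26]{Wan} X. Wang, \emph{OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective}, arXiv:2611.30274.

\bibitem[WZ26]{WZ} H. Wang and J. Zahl, \emph{Sticky Kakeya sets and the sticky Kakeya conjecture}, J. Amer. Math. Soc. \textbf{39} (2026); arXiv:2210.09581.

\end{thebibliography}

\end{document}
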